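\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\roth}{{[\N]^{\infty}}}
\newcommand{\Fin}{{[\N]^{<\infty}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Ga}{\Gamma}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sbst}{\subseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Two sets from each cover]{Two sets from each cover: A short proof of Tsaban's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tsaban's theorem that a slalom $\fb$-scale, together with the
finite sets, has the following strong form of Hurewicz's property:
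\begin{quote}
From each term of a sequence of point-cofinite open covers one can select two sets,
so that every point lies in one of the two sets selected from the $n$-th cover, for all large $n$.
\end{quote}
A single function replaces the infinitely many interval partitions of the original proof,
and the argument proceeds directly from the definitions, with no lemmata.
Section 1 contains the background, Section 2 the proof, and Section 3 a variation.
\end{abstract}

\maketitle

\section{Hurewicz's property, with a bounded number of sets}

In 1925, Hurewicz \cite{Hure25} considered the following property of a space $X$:
\begin{quote}
Whenever $\cU_1,\cU_2,\dots$ are open covers of $X$, one can find finite families $\cF_n\sbst\cU_n$
such that every point of $X$ lies in $\bigcup\cF_n$ for almost all $n$.\footnote{\emph{Almost all}
means all but finitely many. Throughout, $\N=\{1,2,\dots\}$, and intervals are intervals of natural numbers.}
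\end{quote}
He conjectured that, among metric spaces, only the $\sigma$-compact ones have it.
Just, Miller, Scheepers, and Szeptycki \cite{coc2} refuted this in ZFC, by a dichotomic argument, and
Bartoszy\'nski and Shelah \cite{BaSh01} later found a direct counter-example.
Tsaban \cite{MHP} then asked how small the families $\cF_n$ can be made when the covers are point-cofinite.

An open cover $\cU$ of $X$, with $X\notin\cU$, is \emph{point-cofinite} if it is infinite and
each point of $X$ lies outside only finitely many of its members. We write $\Ga(X)$ for the family of these covers.
For $r\in\N$, the relevant property of $X$ is the following.
\begin{description}
\item[$\sfU_r(\Ga,\Ga)$] Whenever $\cU_1,\cU_2,\dots\in\Ga(X)$ have no finite subcovers, one can find
$\cF_n\sbst\cU_n$ with $|\cF_n|\le r$ and $\{\bigcup\cF_n : n\in\N\}\in\Ga(X)$.
\end{description}
It suffices to check that each point lies in $\bigcup\cF_n$ for almost all $n$.
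Indeed, each of these unions misses some point of $X$, so it can then occur only finitely often in the sequence,
and the family of unions is infinite. The case $r=1$ is usually denoted $\sone(\Ga,\Ga)$.

The examples are subspaces of Cantor's space $P(\N)$, and thus are homeomorphic to sets of reals.
The basic neighborhoods of a point $s\in P(\N)$ are the sets
$$\{x\sbst\N : x\cap[1,l)=s\cap[1,l)\},\qquad l\in\N.$$
The finite subsets of $\N$ form the set $\Fin$, and the infinite ones the set $\roth$.
An element $x\in\roth$ is identified with its increasing enumeration $x(1)<x(2)<\cdots$.
A set $Y\sbst\NN$ is \emph{bounded} if there is $h\in\NN$, a \emph{bound} of $Y$, such that each $f\in Y$ satisfies
$f(n)\le h(n)$ for almost all $n$. The least size of an unbounded set is the uncountable cardinal $\fb$.
Since every function lies below an increasing one, these notions do not change if only elements of $\roth$ are used.

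\begin{defn}[Tsaban \cite{MHP}]
An element $x\in\roth$ \emph{slaloms} $b\in\roth$ if almost all of the intervals $[x(j),x(j+1))$ meet $b$.
An unbounded set $\{b_\alpha : \alpha<\fb\}\sbst\roth$ in which every element slaloms all earlier ones is
called a \emph{slalom $\fb$-scale}.
\end{defn}

No special hypotheses are needed to obtain such sets. We recall the construction for completeness;
the proof in the next section does not depend on it.

\begin{lem}[Tsaban \cite{MHP}]\label{exist}
Slalom $\fb$-scales exist, and their cardinality is $\fb$.
\end{lem}
\begin{proof}
Fix an unbounded set $\{c_\alpha : \alpha<\fb\}$. At step $\alpha$, let $h$ be a bound of $\{b_\beta : \beta<\alpha\}$,
and choose $b_\alpha\in\roth$ with $b_\alpha(j)\ge c_\alpha(j)$ and $b_\alpha(j+1)>h(b_\alpha(j))$ for all $j$.
If $\beta<\alpha$ and $k=b_\alpha(j)$ is large, then $k\le b_\beta(k)\le h(k)<b_\alpha(j+1)$.
Thus, $b_\alpha$ slaloms $b_\beta$. The resulting set is unbounded, so it has no fewer than $\fb$ elements.
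\end{proof}

\section{Tsaban's Theorem}

The following is the main result of \cite{MHP}, where it appears as Theorem 4.4.

\begin{thm}[Tsaban \cite{MHP}]\label{main}
If $B=\{b_\alpha : \alpha<\fb\}$ is a slalom $\fb$-scale, then the space $X=B\cup\Fin$ has the property $\sfU_2(\Ga,\Ga)$.
\end{thm}

We write $g^k$ for the $k$-th iterate of a function $g$, with $g^0$ the identity.

\begin{proof}
Let $\cU_1,\cU_2,\dots\in\Ga(X)$. The sets $P([1,m))$ are finite subsets of $X$, so for each $n$ there are distinct
$U^n_1,U^n_2,\dots\in\cU_n$ with $P([1,m))\sbst U^n_m$ for all $m$.
The set $U^1_m\cap\dots\cap U^m_m$ is open, so there is $g(m)>m$ such that it contains every $x\in X$ with
$x\cap[1,g(m))\in P([1,m))$. That is, for $x\in X$ and $n\le m$,
\begin{equation}\label{omit}
x\cap[m,g(m))=\emptyset\quad\Longrightarrow\quad x\in U^n_m.
\end{equation}

Since $B$ is unbounded, some $b_\alpha$ satisfies $b_\alpha(k)>g^{2k}(k)$ for infinitely many $k$.
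For such $k$, fewer than $k$ elements of $b_\alpha$ lie below $g^{2k}(k)$, so $b_\alpha$ misses one of the $k$ disjoint intervals
$[g^{2i}(k),g^{2i+2}(k))$, $0\le i<k$. Hence, the set
$$M=\{m : b_\alpha\cap[m,g^2(m))=\emptyset\}$$
is infinite.

For $\beta\le\alpha$, let $f_\beta(n)$ be such that $b_\beta\in U^n_m$ for all $m\ge f_\beta(n)$.
There are fewer than $\fb$ functions $f_\beta$, so they have a bound. Increasing it, we may take this bound to be a sequence
$m_1<m_2<\cdots$ of elements of $M$. We claim that each $x\in X$ satisfies
$$x\in U^n_{m_n}\cup U^n_{g(m_n)}\quad\text{for almost all }n.$$

If $x=b_\beta$ with $\beta\le\alpha$, this holds since $m_n\ge f_\beta(n)$ for almost all $n$.
Any other $x$ is finite or slaloms $b_\alpha$. As $b_\alpha$ misses $[m_n,g^2(m_n))$, this interval contains
at most one element of $x$ when $n$ is large. Then $x$ misses $[m_n,g(m_n))$ or $[g(m_n),g^2(m_n))$,
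and \eqref{omit} applies, because $n\le m_n<g(m_n)$.
\end{proof}

Together with Lemma \ref{exist}, this gives the following.

\begin{cor}[Tsaban \cite{MHP}]
In ZFC, there is a set of reals of cardinality $\fb$ with the property $\sfU_2(\Ga,\Ga)$.\qed
\end{cor}

The number two cannot be lowered: Miller and Tsaban \cite{BBC} proved that in Laver's model, all
$\sone(\Ga,\Ga)$ sets of reals are of cardinality smaller than $\fb$.

Several ideas in the proof of Theorem \ref{main} come from earlier work.
Deducing membership in an open set from the omission of an interval is due to Galvin and Miller \cite[Lemma 1.2]{GM}.
Cutting the scale at $\alpha$, and using two adjacent intervals for the later elements, is Tsaban's plan \cite{MHP},
and a pigeonhole count like ours appears in his proof of the Bartoszy\'nski--Shelah Theorem.
Bounding the functions $f_\beta$ is the usual argument for sets of size less than $\fb$ \cite{coc2,BBC}.
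Tsaban has since developed arguments of this kind into a general method, \emph{omission of intervals} \cite{OI},
and our proof belongs to this circle of ideas.

What is saved is the machinery for coordinating the covers.\footnote{The comparison that follows is with \cite{MHP} and \cite{BBC}.
We have not checked it against the later sections of \cite{OI}.}
The proof in \cite{MHP} applies the Galvin--Miller Lemma to each cover separately, and obtains a different interval partition for each.
Using both directions of a characterization of bounded sets by slaloms, it finds a further partition that slaloms all of these,
and an element $b_\alpha$ omitting infinitely many triples of its intervals. These omissions are then transferred back to each of the
original partitions, which gives an infinite set of admissible indices for each cover. The proof ends by comparing the
enumerations of $b_\alpha$, $b_\beta$, and the $n$-th partition.
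The related proof for towers in \cite{BBC} also uses one partition, and one set of indices, per cover.

Here, the $m$-th member of \emph{every} cover is attached to an interval starting at $m$ itself.
Only the first $m$ covers matter at that point, so one finite intersection yields a function $g$ that serves all covers.
As a result, the partitions, their common slalom, the characterization of boundedness, and the transfer step are not needed.
Unboundedness is applied once, to the explicit function $k\mapsto g^{2k}(k)$, and there is just one set of indices, $M$.

\section{Other numbers of sets}

Nothing in the argument is special to the number two, and the well-ordering of the scale only served to set aside
fewer than $\fb$ points. We record the resulting statement.
That the unbounded set need not be part of the space was observed, in the case of towers, by Zdomskyy \cite[Remark 2.6]{BBC}.

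\begin{thm}\label{gen}
Let $r\in\N$, $\Fin\sbst X\sbst P(\N)$, and let $B\sbst\roth$ be unbounded.
Assume that for each $b\in B$ there is $Y_b\sbst X$ with $|Y_b|<\fb$, such that each $x\in X\setminus Y_b$ has
fewer than $r$ elements in $(b(j),b(j+1))$, for almost all $j$. Then $X$ has the property $\sfU_r(\Ga,\Ga)$.
\end{thm}
\begin{proof}
Define $U^n_m$ and $g$ as in the proof of Theorem \ref{main}; this only requires that $\Fin\sbst X$.
Take $b\in B$ with $b(k)>g^{rk}(k)$ for infinitely many $k$. Counting as before, with $g^r$ in place of $g^2$, we see that
$M=\{m : b\cap[m,g^r(m))=\emptyset\}$ is infinite.
As $|Y_b|<\fb$, there are, as before, $m_1<m_2<\cdots$ in $M$ such that each point of $Y_b$ lies in $U^n_{m_n}$ for almost all $n$.

Let $x\in X\setminus Y_b$. For large $n$, the interval $[m_n,g^r(m_n))$ is contained in some $(b(j),b(j+1))$ with $j$ large,
and thus contains fewer than $r$ elements of $x$. Hence, $x$ misses $[g^i(m_n),g^{i+1}(m_n))$ for some $0\le i<r$.
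By \eqref{omit}, the families $\cF_n=\{U^n_{g^i(m_n)} : 0\le i<r\}$ are as required.
\end{proof}

An \emph{unbounded tower of length $\fb$} is an unbounded set $\{t_\alpha : \alpha<\fb\}\sbst\roth$ with
$t_\beta\setminus t_\alpha$ finite for $\alpha<\beta$. Taking $r=1$ and $Y_{t_\alpha}=\{t_\beta : \beta<\alpha\}$, we recover the following.

\begin{cor}[Scheepers \cite{alpha_i}; see {\cite[Proposition 2.5]{BBC}}]
If $T$ is an unbounded tower of length $\fb$, then the space $T\cup\Fin$ has the property $\sone(\Ga,\Ga)$.\qed
\end{cor}

\end{document}
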